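\documentclass[11pt,reqno]{article}
\usepackage[width=15.7cm,height=24cm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dr}{d_{\mathrm{rect}}}
\newcommand{\bPhi}{\overline\Phi}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Sharp High-Dimensional\\
Self-Normalized Central Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Su and Zhao determined when a vector of $d$ self-normalized sums of $n$
iid observations is approximately Gaussian over all rectangles, uniformly
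under a bound on the marginal moments of order $q\ge3$. With arbitrary
dependence between coordinates, the error has order
$1\wedge(d/n^{(q-2)/2})^{1/q}$. If the correlations are at most $1-a$, a
fixed gap $a>0$ permits exactly $\log d=o(n^{1/3})$, and a varying gap
permits exponential dimension exactly when $a\log n\to\infty$.

We give a short proof of these results, including the sharp error order
and the leading exponent for a vanishing gap. One inequality covers fixed
and vanishing gaps. It follows from a single Gaussian shift and a
Lindeberg argument for a ratio of two sums. Under arbitrary dependence,
resampling the large entries reduces the problem to the bounded-sum
theorem that the original proof also uses.

\section{Introduction}

A self-normalized sum is insensitive to any single large observation.
How much of this survives when many such sums are considered jointly
depends on the correlations between them.

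Let $X_1,\ldots,X_n$ be iid centered vectors in $\R^d$ with unit marginal
variances and correlation matrix $R$, and put
\begin{equation}\label{eq:T}
 T_{n,j}=\frac{\sum_{i=1}^nX_{ij}}{(\sum_{i=1}^nX_{ij}^2)^{1/2}},
 \qquad 1\le j\le d,\qquad 0/0=0.
\end{equation}
\citet{SZ} compared $T_n$ with $G\sim N_d(0,R)$ over coordinate
rectangles. For laws with bounded marginal third absolute moments, they
showed that the uniform error tends to zero if and only if
\[
 \begin{array}{ll}
 d=o(\sqrt n),&\text{when $R$ is unrestricted},\\[2pt]
 \log d=o(n^{1/3}),&\text{when $R_{jk}\le1-a$ for $j\ne k$ and a fixed $a>0$}.
 \end{array}
\]
The full form of this dichotomy is their Theorems~2.1 and~2.2. These
allow every moment order $q\ge3$, give the exact order of the error for
unrestricted $R$, and describe the transition as the gap $a$ tends to zero.

This note proves every assertion of those two theorems by a much shorter
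argument. We do not treat their further refinements, Theorems~2.3 and~2.4.
The results for positive gaps and all the lower bounds use only textbook
tools. The upper bound for unrestricted $R$ uses one recent result, the
bound of \citet{CCKK} for ordinary sums of bounded vectors, in the same
form and for the same purpose as Su and Zhao do. No result of
\citet{SZ} is assumed.

\subsection{Related work}

\paragraph{The original proof.}
\citet[Sections~3.2--3.4]{SZ} treat fixed and vanishing gaps separately.
For a fixed gap they truncate, solve a recursion for the error, and
restore the large observations by classifying threshold crossings. For a
vanishing gap they use the F\"ollmer drift to bound fractional moments of
the number of nearly active constraints. Their Section~5.5 gives a second
proof of convergence at a fixed gap, without a rate, which also rests on
the F\"ollmer drift. Our argument for positive gaps needs none of these
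steps.

We do keep several of their ideas. They insert an observation into the
numerator and the denominator together, use inequality \eqref{eq:jump}
below, and average the Taylor remainder with weights determined by the
other observations. The division into low and high thresholds is theirs,
and our test functions are rational variants of those in their
Section~3.4. Lemma~\ref{lem:coupling} is an abstract form of the crossing
estimate in their Section~3.1. Our lower bounds use their two-point skewed
law and a symmetrized form of their rare-observation law.

\paragraph{Other results for self-normalized vectors.}
\citet{Das} treats independent coordinates. \citet{CTUK} allow dependence
under moment bounds on the largest coordinate, and propose using the
Lindeberg method; see \citet{Chat} for that method. \citet{CC} build on
the results of Su and Zhao to obtain relative error bounds. We know of no
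other proof of the two theorems considered here.

\paragraph{Smoothing and Gaussian estimates.}
Logistic approximations to the indicator of an orthant are used for
ordinary sums by \citet{GZ} and \citet{CCKK}. Lemma~\ref{lem:shift} says
that a Gaussian Gibbs measure at low temperature has a large atom.
Related statements on localization and near-maximizers appear in
\citet{BC}, in \citet{Ota} and in the references there. Moving a Gaussian
vector along the normal of one face, so that this face becomes dominant,
is an idea found in \citet{Naz}. Su and Zhao use it to count constraints
at a fixed gap. We apply the shift to the normalized weights instead,
which gives the right dependence on $a$ without any counting.

\subsection{Proof outline}

\paragraph{A ratio of two sums as the test function.}
Suppose a scalar sample has self-normalized sum $t$ and sum of squares
$Q>0$. Adding the observation $y\sqrt Q$ changes $t$ to
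\begin{equation}\label{eq:jump}
 v_t(y)=\frac{t+y}{\sqrt{1+y^2}}\le\sqrt{(t^+)^2+1},
\end{equation}
where $t^+=\max(t,0)$ and the inequality is Cauchy--Schwarz. A coordinate
near a high threshold $b$ can therefore rise by at most $1/b$, and a
weight such as $e^{\lambda b(t-b)}$ can grow by a factor of at most
$e^\lambda$. Our test functions are ratios of two sums of weights of this
kind. The expansion of a ratio is an algebraic identity, so only functions
of one variable are differentiated.

\paragraph{One Gaussian shift.}
Such a ratio approximates the indicator of the rectangle unless the sum
of the weights is much larger than their maximum. The correlation gap
makes this unlikely under the Gaussian law once $\lambda$ is of order
$1/a$. The replacement argument then costs a factor $e^{C/a}$, which is
$n^{o(1)}$ precisely when $a\log n\to\infty$.

\paragraph{Resampling the large entries.}
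Under arbitrary dependence, we replace each entry larger than $n^{1/q}$
in absolute value by a fresh draw conditioned to be small. Within a
column, the resulting bounded sum is exactly independent of the removed
entries. One coupling lemma then accounts for those entries, for the
denominators, and for the change of covariance.

\medskip
Section~\ref{sec:main} states the results and Section~\ref{sec:proofs}
proves them. Section~\ref{sec:tools} lists the quoted inequalities and
proves two standard estimates.

\section{Main results}\label{sec:main}

\subsection{The model}

Fix $q\ge3$ and $K>1$. For $d\ge2$ and $a\in[0,1]$, consider all laws of
a row $X=(X_j)_{j\le d}$ such that
\[
 \E X_j=0,\qquad \E X_j^2=1,\qquad \E|X_j|^q\le K,\qquad
 R_{jk}=\E X_jX_k\le1-a\quad(j\ne k).
\]
The matrix $R$ may be singular. Write
$\dr(U,V)=\sup_A|\Pp(U\in A)-\Pp(V\in A)|$, where $A$ ranges over closed
coordinate rectangles, possibly unbounded or degenerate. Let
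$\Delta_n(d,a)$ be the supremum of $\dr(T_n,G)$ over these laws, with
$T_n$ as in \eqref{eq:T} and $G\sim N_d(0,R)$. It is nonincreasing in $a$.
It is nondecreasing in $d$, because independent symmetric signs can be
appended to any row. Put
\[
 \gamma=\frac{q-2}2,\qquad h=n^{1/q-1/2},\qquad
 D=d^{1/q}h=\Bigl(\frac d{n^\gamma}\Bigr)^{1/q}.
\]
Positive constants $c,C$ may change between occurrences and depend only
on $q$, $K$ and the other fixed parameters of a statement. The standard
normal density, distribution function and tail are $\phi$, $\Phi$ and
$\bPhi$.

\subsection{Polynomial and exponential dimension}

\begin{theorem}[Su and Zhao; arbitrary dependence]\label{thm:poly}
For all sufficiently large $n$ and all $d\ge2$,
\begin{equation}\label{eq:poly}
 c(1\wedge D)\le\Delta_n(d,0)\le C(1\wedge D),
\end{equation}
and the upper bound also holds for $\Delta_n(d,a)$, $0\le a\le1$. If
$a_n\log n=O(1)$, then $\Delta_n(d_n,a_n)\to0$ if and only if
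$d_n=o(n^\gamma)$.
\end{theorem}

\begin{theorem}[Su and Zhao; correlation gaps]\label{thm:gap}
Let $0<\beta<1/3$ and $a_n\in[0,1]$.
\begin{enumerate}
\item[(i)] $\Delta_n(\lfloor e^{n^\beta}\rfloor,a_n)\to0$ if and only if
$a_n\log n\to\infty$.
\item[(ii)] If $\liminf a_n>0$, then $\Delta_n(d_n,a_n)\to0$ if and only
if $\log d_n=o(n^{1/3})$.
\item[(iii)] If $a_n\to0$ and $a_n\log n\to\infty$, then for fixed
$c_0,C_0>0$,
\[
 \log\Delta_n(d,a_n)=-(\gamma+o(1))\,a_n\log n
 \quad\text{uniformly in }c_0n^\gamma\le d\le\exp(C_0n^\beta).
\]
\end{enumerate}
\end{theorem}

\subsection{One bound for all positive gaps}

All the upper bounds in Theorem~\ref{thm:gap} come from the next
inequality.

\begin{proposition}\label{prop:gap}
For each $0<\theta<\gamma$ there are $c,C>0$, depending only on
$q,K,\theta$, such that for all $n,d\ge2$ and $0<a\le1$,
\begin{equation}\label{eq:gap}
 \Delta_n(d,a)\le Cn^{-\theta a}
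   +e^{C/a}\Bigl(\frac{\log^3(nd)}n\Bigr)^{c}.
\end{equation}
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

Sections~\ref{sec:arbitrary} and~\ref{sec:positive} prove the two upper
bounds and are independent of each other. Section~\ref{sec:lower} gives
the lower bounds, and Section~\ref{sec:end} assembles the theorems.

Self-normalization commutes with a change of sign. We therefore write a
rectangle as
\[
 \{x\le b\}=\{x_j\le b_j\text{ for all }j\in J\},
\]
where $J$ indexes at most $2d$ signed coordinates and each $b_j$ is
finite. The set $J$ splits into two \emph{sign classes}, and the bound
$R_{jk}\le1-a$ holds within each class.

\subsection{Arbitrary dependence: the upper bound}\label{sec:arbitrary}

We may assume that $D\le1$ and that $n$ is large.

\subsubsection{Comparison under a coupling}

\begin{lemma}\label{lem:coupling}
Let $U,V$ be random vectors in $\R^d$ on one probability space. Suppose
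that, for every $j$,
\begin{enumerate}
\item[(a)] $\Pp\{|U_j-b|\le r(1+|b|)\}\le Cr(1+|b|)^{-2q}$ for all
$b\in\R$ and $h\le r\le1/2$;
\item[(b)] $|V_j-U_j|\le W_j(1+|U_j|)$ outside an event of probability at
most $Ch^q$, where $W_j\ge h$ is independent of $U_j$ and
$\|W_j\|_q\le Ch$.
\end{enumerate}
Then $\dr(U,V)\le2\dr(U,Z)+CD$ for every centered Gaussian vector $Z$
with unit variances.
\end{lemma}

\begin{proof}
Fix a rectangle $\{x\le b\}$ and put $\delta_j=D/(1+b_j^+)$. By
Lemma~\ref{lem:strip}, outside an event of probability at most
$2\dr(U,Z)+4D$, either $U_j\le b_j-\delta_j$ for all $j$ or
$U_j>b_j+\delta_j$ for some $j$. The exceptional events in (b) have total
probability at most $Cdh^q\le CD$. If none of these exceptions occurs and
exactly one of $U,V$ is in the rectangle, then some $j\in J$ satisfies
\begin{equation}\label{eq:cross}
 \delta_j\le|U_j-b_j|\le W_j(1+|U_j|).
\end{equation}
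Fix $j$, put $B=1+|b_j|$, and condition on $W_j=w$. If $w\le1/4$, then
\eqref{eq:cross} implies $D/B\le|U_j-b_j|\le2wB$. This is possible only
when $2wB^2/D\ge1$, so by (a) its probability is at most
\[
 CwB^{-2q}(2wB^2/D)^{q-1}\le Cw^qD^{1-q}.
\]
For $w>1/4$ the last bound holds trivially. Averaging over $W_j$ and
summing over $j$ gives $Cdh^qD^{1-q}=CD$.
\end{proof}

\subsubsection{Resampling the large entries}

Let $\tau=n^{1/q}=h\sqrt n$. Put $Y_{ij}=X_{ij}$ if $|X_{ij}|\le\tau$.
Otherwise let $Y_{ij}$ be an independent draw from the law of $X_{1j}$
given $|X_{1j}|\le\tau$. The rows $Y_i$ are iid. Put
$\Xi_{ij}=|X_{ij}|\1_{\{|X_{ij}|>\tau\}}$. The conditional law of $Y_{ij}$
is the same for every value of $\Xi_{ij}$, so the columns $(Y_{ij})_i$ and
$(\Xi_{ij})_i$ are independent for each $j$. Moreover,
\[
 |X_{ij}-Y_{ij}|\le2\Xi_{ij},\qquad
 0\le X_{ij}^2-Y_{ij}^2\le\Xi_{ij}^2,\qquad
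 \E\Xi_{ij}^k\le K\tau^k/n\quad(1\le k\le q).
\]
Thus the mean $\mu_j$ and variance $\sigma_j^2$ of $Y_{1j}$ satisfy
$\sqrt n|\mu_j|\le Ch$ and $|\sigma_j-1|\le Ch^2$, and
$\E|Y_{1j}|^3\le K$. Define
\[
 \widetilde Y_{ij}=\frac{Y_{ij}-\mu_j}{\sigma_j},\qquad
 S=\frac1{\sqrt n}\sum_i\widetilde Y_i,
\]
and let $(G,Z)$ be centered Gaussian with the covariance of
$(X_1,\widetilde Y_1)$. The summands of $S$ are bounded by $Ch$, so
\eqref{eq:cckk} gives
\begin{equation}\label{eq:SZ}
 \dr(S,Z)\le Ch\log^2(ed)\le CD.
\end{equation}
We check the hypotheses of Lemma~\ref{lem:coupling} for two pairs.

\emph{The pair $(U,V)=(Z,G)$.} The interval in (a) lies in
$\{|x|\ge(|b|-1)/2\}$, so (a) follows from the decay of $\phi$. Since
$\|G_j-Z_j\|_2=\|X_{1j}-\widetilde Y_{1j}\|_2\le Ch$, regression gives
$G_j-Z_j=\alpha Z_j+\zeta$, where $\zeta$ is centered Gaussian and
independent of $Z_j$, and $\alpha^2+\E\zeta^2\le Ch^2$. Hence (b) holds
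with $W_j=h+|\alpha|+|\zeta|$.

\emph{The pair $(U,V)=(S,T_n)$.} Fix $j$ and drop it from the notation.
By the Berry--Esseen and Bernstein inequalities, the probability in (a)
exceeds its Gaussian counterpart by at most
\[
 C\min\{n^{-1/2},e^{-c|b|}\}\le Ch\,e^{-2c|b|/q},
\]
because $h=(n^{-1/2})^{1-2/q}$. This proves (a). For (b), put
\[
 N=\frac1{\sqrt n}\sum_i\Xi_i,\qquad
 \rho^2=\frac1n\sum_iX_i^2,\qquad \rho_0^2=\frac1n\sum_iY_i^2,
\]
so that $\rho_0\le\rho\le\rho_0+N$. The variable $N$ is independent of
$S$, and $\|N\|_q\le Ch$ by \eqref{eq:rosenthal}. Since $Y_i^2\le\tau^2$
and $\E Y_i^4\le K\tau$, Bernstein's inequality gives
\[
 \Pp(|\rho_0^2-\E Y_1^2|>h)\le2e^{-c\min(\tau,1/h)}\le Ch^q.
\]
Outside this event, $\rho\ge1/2$ and $|\rho-\sigma|\le Ch+N$. The
numerator $\rho T_n=n^{-1/2}\sum_iX_i$ is within $Ch+2N$ of $\sigma S$.
Therefore $|T_n-S|\le C(h+N)(1+|S|)$, which is (b).

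The two applications of Lemma~\ref{lem:coupling} give
$\dr(T_n,G)\le3\dr(S,Z)+CD$. With \eqref{eq:SZ}, this proves the upper
bound in \eqref{eq:poly}.

\subsection{Positive correlation gaps: the upper bound}\label{sec:positive}

We prove Proposition~\ref{prop:gap}. Put $\kappa=\log^3(nd)/n$. We may
assume that $\kappa<1$ and that $a\log n$, and hence $n$, exceeds a large
constant, since otherwise \eqref{eq:gap} is trivial.

Let $s=C_1\sqrt{\log(nd)}$ with $C_1$ large. Take $n-1$ or $n$ independent
rows, each distributed as $X_1$ or as $G$. Let $Q_j$ and $t_j$ be the sum
of squares and the self-normalized sum of column $j$.
Lemma~\ref{lem:tail} and a union bound give
\begin{equation}\label{eq:good}
 \Pp\{Q_j\ge n/4\text{ and }|t_j|\le s\text{ for all }j\}\ge1-Cn^{-2}.
\end{equation}

\subsubsection{Exponential weights of a Gaussian vector}

\begin{lemma}\label{lem:shift}
Let $G$ be a centered Gaussian vector with unit variances and
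$R_{jk}\le1-a$ for $j\ne k$. Let $\Lambda>0$ satisfy
$\E\max_jG_j\le a\Lambda/8$. For any reals $b_j$ and any $B\ge1$,
\[
 \Pp\Bigl\{\sum_je^{\Lambda(G_j-b_j)}>B\max_je^{\Lambda(G_j-b_j)}\Bigr\}
 \le2B^{-1/2}+3e^{-(a\Lambda)^2/128}.
\]
\end{lemma}

\begin{proof}
Put $p_j(x)=e^{\Lambda(x_j-b_j)}/\sum_ke^{\Lambda(x_k-b_k)}$,
$\alpha=a\Lambda$ and $u=\min\{\alpha^{-1}\log B,\alpha/2\}$. Let $R_j$ be
the $j$th column of $R$. Adding $uR_j$ to $x$ multiplies the $j$th
exponential by $e^{\Lambda u}$ and each of the others by at most
$e^{\Lambda u-\alpha u}$. Hence
\[
 p_j(x+uR_j)\ge\frac{e^{\alpha u}p_j(x)}{1+e^{\alpha u}p_j(x)}.
\]
On the event $F=\{\max_jp_j(G)<1/B,\ \max_jG_j\le\alpha/4\}$ we have
$e^{\alpha u}p_j(G)\le1$ and $uG_j+u^2/2\le\alpha u/2$ for all $j$. The
shift formula \eqref{eq:CM} gives
\[
 1=\sum_j\E p_j(G)=\E\sum_jp_j(G+uR_j)\,e^{-uG_j-u^2/2}
 \ge\tfrac12e^{\alpha u/2}\,\Pp(F).
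\]
Thus $\Pp(F)\le2B^{-1/2}+2e^{-\alpha^2/4}$. Finally,
$\Pp(\max_jG_j>\alpha/4)\le e^{-\alpha^2/128}$ by \eqref{eq:conc}.
\end{proof}

\subsubsection{Row replacement for a ratio of two sums}

The next lemma makes no assumption on $R$.

\begin{lemma}\label{lem:replace}
Let $J_0\subset J$, $\log n\le\ell\le L$ and $s\le L$. Let $(w_\nu)$ be a
finite family of positive $C^3$ functions on $\R$, each attached to a
coordinate $j(\nu)\in J$. Suppose that each $w=w_\nu$ is of one of two
types.
\begin{enumerate}
\item[(A)] For some $\omega\in[1,s]$ and $\Gamma\ge1$ with
$\Gamma\sqrt{\omega s}\le L$, and all $t,y\in\R$,
\[
 w(v_t(y))\le\Gamma w(t),\qquad
 \sup_{|x-t|\le2/\omega}|w^{(k)}(x)|\le\Gamma\omega^kw(t)
 \quad(k=1,2,3).
\]
\item[(B)] $j(\nu)\in J_0$, and $w(x)$ is a multiple of $e^{\omega x}$
with $0<\omega\le\ell$.
\end{enumerate}
Then, for any set $I$ of indices $\nu$, the function
$H(x)=\sum_{\nu\in I}w_\nu(x_{j(\nu)})/\sum_\nu w_\nu(x_{j(\nu)})$
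satisfies
\[
 |\E H(T_n)-\E H(G)|\le C\bigl(L^3n^{-1/2}+|J_0|\ell^qn^{-\gamma}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $|J_0|\le n^\gamma$. Replace the rows one at a time by
independent copies of $G$. At each step, form $Q_j$ and $t_j$ from the
other $n-1$ rows. By \eqref{eq:good} and Lemma~\ref{lem:tail}, outside an
event of probability $Cn^{-2}$ we have $Q_j\ge n/4$ and $|t_j|\le s$ for
all $j$, and $|t_j|\le\log n$ for $j\in J_0$. Since $0\le H\le1$, the
exceptions cost $C/n$ in total. Condition on $n-1$ rows with these
properties. The remaining row $Y$ changes $t_j$ to $v_{t_j}(y_j)$, where
$y_j=Y_j/\sqrt{Q_j}$ and $|y_j|\le2|Y_j|/\sqrt n$.

\emph{One weight.} Fix $w=w_\nu$, write $t=t_{j(\nu)}$, and put
$r(y)=w(v_t(y))/w(t)-1$. For type (A), let $\rho=\sqrt{\omega s}$. For
type (B), let $\rho=\ell$ and $\Gamma=e^2$; the derivative bounds in (A)
then hold as well. In both cases $\rho\ge\max(1,\omega)$,
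$\rho^2\ge\omega|t|$ and $\Gamma\rho\le CL$. We have
$|v_t'(y)|\le1+|ty|$ and $|v_t''|+|v_t'''|\le C(1+|t|)$. Hence, for
$|y|\le1/\rho$ and $k=1,2,3$,
\[
 \omega|v_t(y)-t|\le2,\qquad \omega|v_t^{(k)}(y)|\le C\rho^k,
 \qquad |r^{(k)}(y)|\le C\Gamma\rho^k,
\]
the last by the chain rule. For type (B), redefine $r(y)=0$ when
$|y|>1/\ell$. By Markov's inequality, the probability that this alters
any weight is at most $C|J_0|\ell^qn^{-q/2}$. For both types we now have
$-1<r\le\Gamma$ on all of $\R$. With $r_1=r'(0)y$ and $r_2=r''(0)y^2/2$,
it follows that for every real $y$,
\begin{equation}\label{eq:taylor}
 |r|+|r_1|\le CL|y|,\qquad |r-r_1|\le CL^2y^2,\qquad
 |r-r_1-r_2|\le CL^3|y|^3.
\end{equation}
For $\rho|y|\le1$ this is Taylor's theorem. For $\rho|y|>1$, use
$|r|\le\Gamma$ and $|r_k|\le C\Gamma(\rho|y|)^k$.

\emph{The ratio.} Now let $t=(t_j)_{j\in J}$, and let $\av{\cdot}$ denote
the average over $\nu$ with probabilities proportional to
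$w_\nu(t_{j(\nu)})$. These probabilities do not depend on $Y$. Inside the
brackets, $y$ stands for $y_{j(\nu)}$, and $r,r_1,r_2$ are those of
$w_\nu$. Put $g=\1_{\{\nu\in I\}}-H(t)$, and let $\Theta$ be the change in
$H$ when each weight is multiplied by $1+r$. Then $|g|\le1$,
$|\Theta|\le1$ and $\Theta=\av{gr}-\av r\Theta$. Substituting this
identity into itself twice gives
\[
 \Theta=\av{gr}-\av{gr}\av r+\av{gr}\av r^2-\av r^3\Theta.
\]
By \eqref{eq:taylor} and Jensen's inequality,
\[
 \bigl|\Theta-\av{g(r_1+r_2)}+\av{gr_1}\av{r_1}\bigr|
 \le CL^3\av{|y|^3}.
\]
The expression $\av{g(r_1+r_2)}-\av{gr_1}\av{r_1}$ is a quadratic
polynomial in $Y$, so it has the same expectation for an original and a
Gaussian row. The right side has expectation at most $CL^3n^{-3/2}$ for
either row. Summing over the $n$ steps gives the stated bound with $G$
replaced by the self-normalized vector $T^*$ of $n$ Gaussian rows.

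\emph{Gaussian rows.} Let $G$ be the normalized sum of those rows, and
$Q_j^*$ their sums of squares. Then $G_j=T_j^*\sqrt{Q_j^*/n}$. By
\eqref{eq:good} and chi-square concentration, outside an event of
probability $Cn^{-2}$, we have $|T_j^*|\le s$ and
$|\sqrt{Q_j^*/n}-1|\le Cs/\sqrt n$ for all $j$. Every weight satisfies
$|w'|\le Lw$, so $H$ is $L$-Lipschitz for the maximum norm. Therefore
$|\E H(T^*)-\E H(G)|\le CLs^2/\sqrt n\le CL^3/\sqrt n$.
\end{proof}

\subsubsection{Low and high thresholds}

Fix a rectangle $\{x\le b\}$ and put $p=n^{-\theta a}$. We may assume
$\Pp(G\le b)\ge p$. Otherwise, raise all thresholds by a common amount
until this probability equals $p$, and use inclusion; this adds at most
$p$ to the error. By \eqref{eq:good} and a Gaussian union bound, we may
then delete the constraints with $b_j>s$, at a cost of $Cn^{-2}$.

By \eqref{eq:conc}, every nonempty $I\subset J$ satisfies
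\begin{equation}\label{eq:width}
 \E\max_{j\in I}G_j\le\max_{j\in I}b_j+\sqrt{2\theta a\log n}.
\end{equation}
Put $\theta'=(\theta+\gamma)/2$ and $m=n^{\theta'}$. Order the thresholds
in one sign class as $b_{(1)}\le b_{(2)}\le\cdots$, and apply
\eqref{eq:width} and \eqref{eq:sudakov} to the first $k$ of them. For
$k\ge m$, the square root in \eqref{eq:width} is at most
$\sqrt{\theta/\theta'}\sqrt{2a\log k}$. Since $\theta<\theta'$ and $m$ is
large, there is a constant $c_1>0$ with
\begin{equation}\label{eq:growth}
 b_{(k)}\ge c_1\sqrt{a\log k},\qquad k\ge m.
\end{equation}
Let $b_*=c_1\sqrt{a\log m}$, which we may assume is at least one. Define
\[
 J_0=\{j:b_j<b_*\},\qquad J_1=J\setminus J_0.
\]
Then $|J_0|\le2m$ by \eqref{eq:growth}. For $j\in J_1$, let $\omega_j$ be
the power of two with $\omega_j\le b_j<2\omega_j$. A \emph{band} is a
nonempty set consisting of all $j\in J_1$ with a given sign and a given
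value $\omega_j=\omega$. For every band,
\begin{equation}\label{eq:band}
 1\le\omega\le s,\qquad \omega^2\ge ca\log n,\qquad
 \E\max_{j\in\text{band}}G_j\le C\omega,
\end{equation}
the last by \eqref{eq:width}.

Put $\lambda=C_2/a$ with a large constant $C_2$, and let $M$ be any number
with $e^{2\lambda}\le M\le n$. For $j\in J_1$ define
\[
 e_j(x)=e^{\lambda\omega_j(x-b_j)}+e^{-\lambda\omega_jb_j/2},\qquad
 \varepsilon_j=M^{-2}(\omega_j/s)^{1/2},
\]
and for $x\in\R^J$ put
\[
 U(x)=1+\sum_{j\in J_1}\varepsilon_je_j(x_j),\qquad
 e_*(x)=\max\bigl(\{1\}\cup\{e_j(x_j):j\in J_1\}\bigr).
\]
We claim that
\begin{equation}\label{eq:condense}
 \Pp\{U(G)>Ce_*(G)\}\le C/M+Cp.
\end{equation}
By \eqref{eq:growth}, the constant terms of the $e_j$ sum to at most
$2\sum_{k\ge1}\max(k,m)^{-C_2c_1^2/4}\le1$. By \eqref{eq:band},
Lemma~\ref{lem:shift} applies to each band with $\Lambda=\lambda\omega$.
Take $B=M^2(s/\omega)^{1/4}$. The nonconstant terms of the band then
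contribute at most $(\omega/s)^{1/4}e_*(G)$ to $U(G)$, except with
probability
\[
 2M^{-1}(\omega/s)^{1/8}+3e^{-C_2^2\omega^2/128}
 \le2M^{-1}(\omega/s)^{1/8}+3pe^{-\omega}.
\]
Summing over both signs and the powers of two $\omega\le s$ proves
\eqref{eq:condense}.

\subsubsection{Two test functions and completion of the bound}

Put $z_j=M(1+b_j^+)(x_j-b_j)$ and $z=\max_{j\in J}z_j$, so that the
rectangle is $\{z\le0\}$. Fix a smooth $\chi:\R\to[0,1]$ that equals zero
on $(-\infty,0]$ and one on $[1,\infty)$. For $\sigma\in\{0,1\}$, let
\[
 V_\sigma=\frac UM+M\sum_{j\in J_1}e_j(x_j)\chi(z_j+\sigma)
   +\sum_{j\in J_0}n^{q(2z_j+2\sigma-1)}.
\]
Then
\begin{equation}\label{eq:V}
 V_\sigma\le2U/M\quad\text{if }z\le-\sigma,\qquad\qquad
 V_\sigma\ge Me_*/4\quad\text{if }z>1-\sigma.
\end{equation}
The first bound holds because $2mn^{-q}\le1/M$. For the second, a
coordinate attaining $z$ contributes at least $M$. Moreover, each
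$j\in J_1$ either has $z_j\ge1$ and contributes $Me_j(x_j)$, or has
$e_j(x_j)\le e^{\lambda/M}+1\le4$.

Our test functions are
\[
 H^+=\frac U{U+V_0},\qquad H^-=\frac1{1+V_1}.
\]
By \eqref{eq:V}, at every point,
\begin{equation}\label{eq:bracket}
 H^--4/M\le\1_{\{z\le0\}}\le H^++2/M.
\end{equation}
Where $U\le Ce_*$, the same bounds give $H^+\le C/M$ if $z>1$. They give
$H^-\ge1-C/M$ if $z\le-1$, because then $e_*\le2$.
Lemma~\ref{lem:strip} shows that $\Pp\{-1<z(G)\le1\}\le4/M$. Together
with \eqref{eq:condense}, this yields
\begin{equation}\label{eq:calibrate}
 \E H^+(G)-C(M^{-1}+p)\le\Pp(G\le b)\le\E H^-(G)+C(M^{-1}+p).
\end{equation}

Both tests have the form required in Lemma~\ref{lem:replace}. Their
constant weights are of type (A) with $\omega=\Gamma=1$. The weights
attached to $J_0$ are of type (B) with $\ell=CM\log^2n$. A weight $w$
attached to $j\in J_1$ is either $\varepsilon_je_j$ or
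$e_j\{\varepsilon_j/M+M\chi(z_j+\sigma)\}$. Since $\lambda\le M$ and
$1+b_j\le3\omega_j$,
\[
 \varepsilon_je_j/M\le w\le2Me_j,\qquad
 |w^{(k)}|\le CM^4\omega_j^ke_j\quad(k=1,2,3).
\]
If $|x-t|\le2/\omega_j$, then $e_j(x)\le e^{2\lambda}e_j(t)\le Me_j(t)$.
Also, \eqref{eq:jump} gives $v_t(y)\le\max(t,b_j/2)+1/b_j$, and hence
\[
 e_j(v_t(y))\le(e^\lambda+1)e_j(t)\le2Me_j(t)
 \qquad\text{for all }t,y.
\]
This is the purpose of the constant term in $e_j$. It follows that $w$ is
of type (A) with $\omega=\omega_j$ and
$\Gamma=CM^6/\varepsilon_j=CM^8(s/\omega_j)^{1/2}$.

We may therefore take $L=CM^8(s+\log^2n)$. Since $1/n\le\kappa<1$,
Lemma~\ref{lem:replace} gives, for a constant $c_2\in(0,1)$,
\begin{equation}\label{eq:compare}
 |\E H^\pm(T_n)-\E H^\pm(G)|
 \le CM^{24}\frac{s^3+\log^6n}{\sqrt n}
    +CM^q\frac{\log^{2q}n}{n^{\gamma-\theta'}}
 \le CM^{24+q}\kappa^{c_2}.
\end{equation}
Choose $M=\kappa^{-c_2/(25+q)}$, which is at most $n$. If
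$M\ge e^{2\lambda}$, then \eqref{eq:bracket}--\eqref{eq:compare} bound the
error on the rectangle by $Cp+C/M$. If $M<e^{2\lambda}$, the error is at
most $1<e^{2C_2/a}/M$. This proves Proposition~\ref{prop:gap}.\qed

\subsection{Lower bounds}\label{sec:lower}

\subsubsection{Rare observations added to a common sign}

\begin{lemma}\label{lem:rare}
The lower bound in \eqref{eq:poly} holds. Moreover, let $c_0>0$,
$d_n=\lfloor c_0n^\gamma\rfloor$ and $a_n\to0$. If $a_n\log n=O(1)$, then
$\liminf\Delta_n(d_n,a_n)>0$. If $a_n\log n\to\infty$, then
$\Delta_n(d_n,a_n)\ge n^{-(\gamma+o(1))a_n}$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be a small constant. Suppose that $0\le a\le\eta$, $b>0$,
$0<\mu\le1$ and $b\mu^{1/q}\le\eta D$. Then $v=b^2\mu/d$ is at most
$\eta^2h^2$, so $\sigma^2=1-a-v\ge1/2$. Consider the row
\[
 X_j=\sigma\epsilon+\sqrt a\,\zeta_j+b\sqrt n\,\xi_j,\qquad j\le d.
\]
Here $\epsilon$ is a symmetric sign, the $\zeta_j$ are standard normal,
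and $\xi_j$ equals each of $\pm1$ with probability $\mu/(2nd)$ and is zero
otherwise. All these variables are independent. The row is centered, with
unit variances and correlations $\sigma^2\le1-a$. Its last term has $L^q$
norm $b\mu^{1/q}/D\le\eta$, so
$\|X_j\|_q\le1+C\sqrt\eta+\eta\le K^{1/q}$.

The normalized sum of $n$ rows has coordinates
$\sigma W+\sqrt aZ_j+bN_j$, where $W$ is a normalized sum of signs, the
$Z_j$ are independent standard normals, and $N_j=\sum_i\xi_{ij}$. Put
$\Psi(x)=\Phi(x/\sigma)$, a $1$-Lipschitz function, and
\[
 M_0=\sqrt a\max_jZ_j,\qquad M_1=\max_j(\sqrt aZ_j+bN_j),\qquad
 M_2=\sqrt{a+v}\max_jZ_j.
\]
The event $\{\max_jT_{n,j}>0\}$ equals $\{\sigma W+M_1>0\}$, while
$\Pp(\max_jG_j>0)=\E\Psi(M_2)$. The Berry--Esseen inequality for $W$ gives
\begin{equation}\label{eq:low1}
 \Delta_n(d,a)\ge|\E\Psi(M_1)-\E\Psi(M_2)|-Cn^{-1/2}.
\end{equation}

We compare both terms with $\E\Psi(M_0)$. First,
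$\E|M_2-M_0|\le C\sqrt{v\log d}$. Next, if $j^*$ maximizes $Z_j$, then
$M_1\ge M_0-b|N_{j^*}|$ and $\E|N_{j^*}|\le1/d$. With probability at least
$\mu/(2e)$, exactly one $\xi_{ij}$ is nonzero and it equals $1$. Given its
column $j$, the event $\{Z_j\ge0,\ \max_kZ_k\le\sqrt{2\log(4d)}\}$ has
probability at least $1/4$. When both occur, $M_1\ge b$ and
$M_0\le t:=\sqrt{2a\log(4d)}$. Thus, for $b\ge t$,
\begin{equation}\label{eq:low2}
 \Delta_n(d,a)\ge\frac\mu{8e}\{\Psi(b)-\Psi(t)\}
   -Cb\sqrt{\frac{\log d}d}-Cn^{-1/2}.
\end{equation}

\emph{No gap.} Let $a=0$. By monotonicity in $d$, we may assume
$d\le n^\gamma$. Take $b=\eta D$, and note that $n^{-1/2}=o(h)$. If $d$
exceeds a large constant, \eqref{eq:low2} with $\mu=1$ gives
$\Delta_n(d,0)\ge cD$. For bounded $d$ it suffices to treat $d=2$. In that
case $\E\Psi(M_1)\le1/2+b\mu$. Since $\E\max(Z_1,Z_2)>0$, Taylor's theorem
gives
\[
 \E\Psi(M_2)\ge\tfrac12+c\sqrt v-Cv\ge\tfrac12+cb\sqrt\mu-Cb\mu.
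\]
For a small constant $\mu$, \eqref{eq:low1} again gives $cD$.

\emph{A vanishing gap.} Let $d=d_n$ and $a=a_n$, so that $D\asymp1$. Take
$b=t+1$ and $\mu=\min\{1,(\eta D/b)^q\}$. Since $d\ge c\sqrt n$,
\eqref{eq:low2} becomes
\[
 \Delta_n(d_n,a_n)\ge c(1+t)^{-q}e^{-(t+1)^2/(2\sigma^2)}-Cn^{-1/5}.
\]
Both remaining assertions follow, because $\sigma^2\to1$ and
$t^2=(2\gamma+o(1))a_n\log n=o(\log n)$.
\end{proof}

\subsubsection{Independent skewed coordinates}

\begin{lemma}\label{lem:skew}
If $\liminf n^{-1/3}\log d_n>0$, then $\liminf\Delta_n(d_n,1)>0$.
\end{lemma}

\begin{proof}
Let $X$ be a standardized Bernoulli variable whose success probability is
slightly below $1/2$, so that $\E|X|^q\le K$ and $m_3=\E X^3>0$. Then
$X^2=1+m_3X$. If $S$ is the normalized sum of $n$ copies, their
self-normalized sum is $T=S(1+m_3S/\sqrt n)^{-1/2}$.

Fix $u>0$ and put $x=un^{1/6}$. We have $T>x$ if and only if $S>y$, where
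$y>0$ solves $y^2=x^2(1+m_3y/\sqrt n)$. Thus $y\sim x$ and
$y^2-x^2\to m_3u^3$. By \eqref{eq:cramer},
\[
 \frac{\Pp(T>x)}{\bPhi(x)}\longrightarrow
 e^{m_3u^3/6-m_3u^3/2}=e^{-m_3u^3/3}.
\]
Take $d'=\lfloor1/\bPhi(x)\rfloor$ independent coordinates with this law.
Then $\Pp(\max_jT_{n,j}\le x)$ tends to $\exp(-e^{-m_3u^3/3})$, whereas
$\Pp(\max_jG_j\le x)$ tends to $e^{-1}$. Since
$\log d'\sim u^2n^{1/3}/2$, a small $u$ gives $d'\le d_n$ eventually.
\end{proof}

\subsection{Completion of the proofs}\label{sec:end}

The proofs of Lemmas~\ref{lem:rare} and~\ref{lem:skew} apply equally along
subsequences. We use the monotonicity of $\Delta_n$ without further
comment.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Section~\ref{sec:arbitrary} and Lemma~\ref{lem:rare} give \eqref{eq:poly},
and the upper bound shows that $d_n=o(n^\gamma)$ is sufficient. If this
condition fails, then $d_n\ge c_0n^\gamma$ along a subsequence. When
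$a_n\log n=O(1)$, Lemma~\ref{lem:rare} then excludes convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $a_n\log n\to\infty$ and $\log d\le C_0n^\beta$, the second term in
\eqref{eq:gap} is at most $n^{-c(1-3\beta)+o(1)}$. This gives sufficiency
in (i). If also $a_n\to0$, that term is $o(n^{-\theta a_n})$. Letting
$\theta\uparrow\gamma$ gives the upper bound in (iii).
Lemma~\ref{lem:rare} gives the lower bound in (iii). Applied along a
subsequence on which $a_n\log n$ is bounded, it gives necessity in (i).
In (ii), sufficiency follows from \eqref{eq:gap} and necessity from
Lemma~\ref{lem:skew}.
\end{proof}

\section{Comparison inequalities and a Gaussian boundary estimate}
\label{sec:tools}

\subsection{Quoted results}

Let $S$ be a sum of independent centered vectors in $\R^d$, each bounded
by $\delta$ in the maximum norm, and suppose $\E S_j^2=1$ for all $j$. Let
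$Z$ be centered Gaussian with the same covariance, of any rank.
\citet[Theorem~1, refined in Proposition~G.1 of the supplement]{CCKK}
prove a bound that implies
\begin{equation}\label{eq:cckk}
 \dr(S,Z)\le C\delta\log^2(ed)
\end{equation}
with an absolute constant. We use this only in \eqref{eq:SZ}, and only the
sharp order in \eqref{eq:poly} depends on it. For the convergence
criterion in Theorem~\ref{thm:poly}, the older bound
$C\{h^2\log^7(nd)\}^{1/6}$ of \citet[Proposition~2.1]{CCK17} can replace
\eqref{eq:SZ}.

The other inputs are classical. Let $G$ be a centered Gaussian vector in
$\R^k$ with unit variances, and let $R_j$ be the $j$th column of its
covariance matrix. For $u\ge0$ and measurable $f\ge0$, the Cameron--Martin
formula and Gaussian concentration state that
\begin{gather}
 \E f(G)=\E\bigl[f(G+uR_j)\,e^{-uG_j-u^2/2}\bigr],\label{eq:CM}\\
 \Pp\bigl\{\pm(\max_jG_j-\E\max_jG_j)\ge u\bigr\}\le e^{-u^2/2}.
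 \label{eq:conc}
\end{gather}
If the off-diagonal correlations are at most $1-a$, Sudakov--Fernique
comparison with independent $N(0,a)$ variables gives
\begin{equation}\label{eq:sudakov}
 \E\max_{j\le k}G_j\ge(1-\epsilon_k)\sqrt{2a\log k}
\end{equation}
for a universal sequence $\epsilon_k\to0$. For independent nonnegative
variables, Rosenthal's inequality reads
\begin{equation}\label{eq:rosenthal}
 \E\Bigl(\sum_i\xi_i\Bigr)^q
 \le C_q\Bigl\{\sum_i\E\xi_i^q+\Bigl(\sum_i\E\xi_i\Bigr)^q\Bigr\}.
\end{equation}
Let $S$ be the normalized sum of $n$ copies of a fixed bounded variable
with mean zero, variance one and third moment $m_3$. Cram\'er's theorem
\citep[Chapter~VIII]{Petrov} gives
\begin{equation}\label{eq:cramer}
 \Pp(S>y)\sim\bPhi(y)\exp\{m_3y^3/(6\sqrt n)\},
 \qquad 0\le y=O(n^{1/6}).
\end{equation}
We also use the scalar Berry--Esseen, Bernstein and Hoeffding
inequalities.

\subsection{A boundary strip with unequal widths}

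The next estimate is a form of the bound in \citet[Section~5.3]{SZ}. The
argument goes back to \citet{Naz} and \citet{CCK15}.

\begin{lemma}\label{lem:strip}
Let $G$ be a centered Gaussian vector with unit variances. For reals
$b_j$ and $0<\delta\le1$, put $\delta_j=\delta/(1+b_j^+)$. Then
\[
 \Pp(G_j\le b_j+\delta_j\text{ for all }j)
 -\Pp(G_j\le b_j-\delta_j\text{ for all }j)\le4\delta.
\]
\end{lemma}

\begin{proof}
The function $F(x)=\Pp(G\le x)$ is continuous. Approximating $R$ by
$(1-\epsilon)R+\epsilon I$, we may therefore assume that $R$ is
nonsingular. By regression, $\partial_jF(x)=\phi(x_j)\Pp(E_j)$, where
\[
 E_j=\{G_k-x_k\le R_{jk}(G_j-x_j)\text{ for all }k\ne j\}
\]
is independent of $G_j$. On $E_j\cap\{G_j>x_j\}$, the index $j$ is the
only maximizer of $G_k-x_k$. These events are thus disjoint, and
$\sum_j\bPhi(x_j)\Pp(E_j)\le1$. Since $\phi(u)\le(1+u^+)\bPhi(u)$,
\[
 \sum_j\frac{\partial_jF(x)}{1+x_j^+}\le1.
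\]
Along the segment $x_j=b_j+u\delta_j$, $|u|\le1$, we have
$1+x_j^+\le2(1+b_j^+)$. The derivative of $F$ in $u$ is therefore at most
$2\delta$.
\end{proof}

\subsection{Scalar self-normalized tails}

Bounds of the following kind are standard; see \citet{JSW}.

\begin{lemma}\label{lem:tail}
Let $n\ge2$. Let $S$ and $Q$ be the sum and the sum of squares of $n-1$ or
$n$ independent centered variables $\xi_i$ with $\E\xi_i^2=1$ and
$\E|\xi_i|^3\le2K$. For $x\ge4$,
\[
 \Pp\{Q<n/4\text{ or }|S|>x\sqrt Q\}\le e^{-cn}+4e^{-(x-4)^2/50}.
\]
\end{lemma}

\begin{proof}
The variables $\min(\xi_i^2,64K^2)$ have means at least $3/4$, so
Hoeffding's inequality gives $\Pp(Q<n/4)\le e^{-cn}$. Let $(\xi_i')$ be an
independent copy of $(\xi_i)$, with sums $S'$ and $Q'$. With probability
at least $1/2$, $|S'|\le2\sqrt n$ and $Q'\le4n$. If also $Q\ge n/4$ and
$|S|>x\sqrt Q$, then
\[
 |S-S'|>(x-4)\sqrt Q\ge\frac{x-4}5\Bigl\{\sum_i(\xi_i-\xi_i')^2\Bigr\}^{1/2}.
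\]
The differences $\xi_i-\xi_i'$ are symmetric. Conditionally on their
absolute values, Hoeffding's inequality bounds the probability that the
left side exceeds the right side by $2e^{-(x-4)^2/50}$.
\end{proof}

\end{document}
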